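# Universal Expressiveness of a Process Algebra with Time-outs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the process algebra CCSP with time-outs is universally expressive for failure trace semantics. Every computable operator that respects failure trace equivalence is expressed by a finite context, on timelock-free arguments and up to a single time-out at start-up. No rule format is imposed; the operator may even inspect the source code of its arguments. With one additional operator both provisos disappear, and the expressible operators are exactly the computable ones that respect failure trace equivalence. Without it both provisos are necessary. Neither result extends to liveness properties.

## 1 Motivation

Van Glabbeek's process algebra CCSP$_{\rm t}$ extends a mix of CCS and CSP with a time-out action $\rm t$ [vG21]. This paper addresses three questions about its expressive power.

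### 1.1 Universal expressiveness without a rule format

A language is universally expressive in the *absolute* sense if it denotes every process, and in the *relative* sense if its contexts mimic every operator. For computable processes, results of the first kind go back to [BBK87a]; see also [Va93, BLT13].

The results of the second kind known to me all start by fixing a format of operational rules. De Simone showed that Meije and SCCS express the operators of the format now named after him, up to strong bisimilarity [dS85]. Analogues exist for ACP [vG94], for CSP [Ros10] and for CSP with priority [Ros15]. In [vG21, Section 1.4] it is doubted whether relative universality is a sensible goal unless the admissible operators are restricted in some such way.

For failure trace semantics I show that two conditions suffice, both of which every finite context satisfies anyway. Fix a finite alphabet. Call an operator $f$ *effective* if the failure traces of $f(P_1,\dots,P_n)$ can be enumerated from the texts of $P_1,\dots,P_n$. Call it *compositional* if it preserves failure trace equivalence $\equiv$. For each such operator I construct a finite CCSP$_{\rm t}$ context $C$ with

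$$C[P_1,\dots,P_n]\;\equiv\;{\rm t}.f(P_1,\dots,P_n)$$

for all timelock-free arguments, which include all divergence-free ones. The operator may read and analyse the code of its arguments, whereas the context merely interacts with them. The cost is one delay at start-up, however many operators are nested within $f$.

### 1.2 A converse to the congruence theorem

By [vG21], contexts with time-outs respect failure trace equivalence and detect any difference between inequivalent processes. This determines what time-outs can observe, but not what they can build. Some operators are out of reach because they violate the equivalence; the priority operator of [BBK87b] is one. Rule formats such as those of [BFG04] give sufficient conditions for avoiding this.

The present paper shows that, up to the provisos above, a computable operator is out of reach for no other reason. Adding one operator, the *dry run*, removes the provisos. The result is a most expressive language among all effective languages for which $\equiv$ is a congruence.

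The model for this theorem is Plotkin's universality theorem for PCF with parallel constructs [Pl77]. From that tradition I take the idea of enumerating the finite pieces of a continuous function. The step from computability to continuity is the argument of Rice–Shapiro and Myhill–Shepherdson [MS55, Rog67]. My tests adapt those of [vG21, Section 8], and running the arguments under a controller follows [dS85, Ros10].

### 1.3 Safety versus liveness

The semantics of [vG21], used here too, records finite observations and thus captures safety properties. My contexts exploit this: they make guesses, and a wrong guess may end in divergence. Since liveness is a main motivation of [vG21], one would like to avoid that. I prove that this is impossible in general. There is an effective and compositional operator that no context expresses in a liveness-preserving way.

## 2 The process algebra CCSP$_{\rm t}$

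I use the version of the language with guarded choice, called CCSP$^g_{\rm t}$ in [vG21]. Let $A$ be a countably infinite set of visible actions. The expressions are

$$E::=\textstyle\sum_{j\in J}\alpha_j.E_j\;\mid\;E\parallel_SE\;\mid\;\tau_I(E)\;\mid\;\mathcal R(E)\;\mid\;x\;\mid\;\langle x|\mathcal S\rangle$$

with $J$ countable, $\alpha_j\in A\cup\{\tau,{\rm t}\}$, $S,I\subseteq A$, $\mathcal R\subseteq A\times A$ image-finite, and $\mathcal S$ a guarded recursive specification. Any prefix, including $\tau$, counts as a guard. The transitions are as follows.

- A sum performs some $\alpha_j$ and continues as $E_j$. The empty sum is $0$.
- In $P\parallel_SQ$ the actions in $S$ are performed jointly. All others, including $\tau$ and $\rm t$, are performed by one component.
- $\tau_I$ renames the actions in $I$ into $\tau$.
- $\mathcal R(P)$ performs $b$ when $P$ performs some $a$ with $(a,b)\in\mathcal R$. It passes $\tau$ and $\rm t$ unchanged.
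- $\langle x|\mathcal S\rangle$ behaves as its unfolding.

A *process* is a closed expression. Each state of a countable labelled transition system is strongly bisimilar to a process, and I treat it as one. A *context* is an expression with free variables among $x_1,\dots,x_n$. An expression is *finite* if all its sums, specifications, sets and relations are finite. A *program* is a finite closed expression. Its outgoing transitions form a finite, computable list.

A process is *stable* if it has no $\tau$-transition. It *refuses* $X\subseteq A$ if it is stable and has no transition with a label in $X$.

**Definition 2.1** ([vG21])**.** The sets $FT(P)\subseteq(A\cup\mathcal P(A))^*\top$ of *failure traces* are the least ones closed under these rules.

1. $\top\in FT(P)$.
2. If $P\xrightarrow{a}P'$ with $a\in A$, and $\rho\in FT(P')$, then $a\rho\in FT(P)$.
3. If $P\xrightarrow{\tau}P'$ and $\rho\in FT(P')$, then $\rho\in FT(P)$.
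4. If $P$ refuses $X$ and $\rho\in FT(P)$, then $X\rho\in FT(P)$.
5. If $P$ refuses $X$, $P\xrightarrow{\rm t}P'$ and $X\rho\in FT(P')$, then $X\rho\in FT(P)$.
6. If $P$ refuses $X$, $P\xrightarrow{\rm t}P'$, $a\in X$ and $a\rho\in FT(P')$, then $Xa\rho\in FT(P)$.

Write $P\le Q$ if $FT(P)\subseteq FT(Q)$, and $P\equiv Q$ if $FT(P)=FT(Q)$.

A derivation follows a finite path, on which time-outs leave only stable states. The program $\bot:=\langle x|x=\tau.x\rangle$ has $FT(\bot)=\{\top\}$, so it is least for $\le$.

**Theorem 2.2** ([vG21, Section 7])**.** Guarded sums, $\parallel_S$, $\tau_I$ and $\mathcal R$ are monotone for $\le$ in each argument.

Throughout, $\Sigma\subseteq A$ is a finite alphabet. A process is *over* $\Sigma$ if all visible actions on its paths lie in $\Sigma$. Such a process always refuses the other actions when stable, and never performs them. So its failure traces are determined by

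$$FT_\Sigma(P):=FT(P)\cap(\Sigma\cup\mathcal P(\Sigma))^*\top,$$

a set of words over a finite alphabet. I call $\sigma\top$ a *prefix* of $\sigma\rho$. The next two lemmas are proved in the appendix.

**Lemma 2.3.**
- (a) $FT(P)$ is closed under prefixes.
- (b) If $\sigma X\rho\in FT(P)$ then $\sigma XX\rho\in FT(P)$.
- (c) If $\sigma X\rho\in FT(P)$, $Y\subseteq X$, and $\rho$ does not start with an action in $X\setminus Y$, then $\sigma Y\rho\in FT(P)$.

**Lemma 2.4.** Let $R$ be a relation such that, whenever $P\mathrel RQ$,
- (i) if $P\xrightarrow{\alpha}P'$, then either $Q\xrightarrow{\alpha}Q'$ with $P'\mathrel RQ'$, or $\alpha\in\{\tau,{\rm t}\}$ and $P'\mathrel RQ$;
- (ii) each set refused by $P$ is refused by $Q$.

Then $P\mathrel RQ$ implies $P\le Q$.

**Definition 2.5.** A process is *timelock-free* if each of its failure traces is a prefix of one of the form $\sigma X\top$. A path is *prompt* if its time-outs leave only states that refuse $A$.

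A process without reachable infinite $\tau$-paths is timelock-free, since it can always proceed to a stable state. This covers the time guarded processes of [vG21]. Prompt paths describe behaviour in an environment that allows every action.

**Observation 2.6.** The sequences of visible actions on the finite prompt paths of $P$ are exactly those of the failure traces of $P$ in which every refusal set is $A$.

Indeed, derivations of such traces follow prompt paths. Conversely, cut a prompt path after its last visible action and read it backwards, using Rule 5 or 6 with $X=A$ at each time-out.

## 3 Effective and compositional operators

**Definition 3.1.** An *operator* over $\Sigma$ is any function $f$ from $n$-tuples $\vec P$ of programs over $\Sigma$ to processes over $\Sigma$.

- It is *effective* if some algorithm, given $\vec P$, enumerates $FT_\Sigma(f(\vec P))$.
- It is *compositional* if $f(\vec P)\equiv f(\vec Q)$ whenever $P_i\equiv Q_i$ for all $i$.
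- A context $C$ *expresses* $f$ if $C[\vec P]\equiv f(\vec P)$ for all $\vec P$.

Each operator defined by finitely many GSOS rules [BIM95] is effective, as is each computable transformation of program texts. Effective operators may also look arbitrarily far ahead.

**Example 3.2.** Let $h(P):=a.0$ if some failure trace of $P$ contains $a$, and $h(P):=\bot$ otherwise. This operator is compositional. It is also effective: list $\top$, search $FT_\Sigma(P)$ for an occurrence of $a$, and on success list $FT_\Sigma(a.0)$.

### The dry run

Fix an action $\mathit{end}\notin\Sigma$.

**Definition 3.3.** CCSP$_{\rm t}^\Diamond$ extends CCSP$_{\rm t}$ with a unary operator $\Diamond$, given by

$$\frac{P\xrightarrow{\alpha}P'}{\Diamond P\xrightarrow{\alpha}\Diamond P'}\;(\alpha\ne{\rm t},\mathit{end})\qquad\frac{P\xrightarrow{\mathit{end}}P'}{\Diamond P\xrightarrow{\mathit{end}}0}\qquad\frac{P\text{ refuses }A\quad P\xrightarrow{\rm t}P'}{\Diamond P\xrightarrow{\tau}\Diamond P'}\qquad\Diamond P\xrightarrow{\tau}\Diamond P.$$

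So $\Diamond P$ runs $P$ in simulated time, while no real time passes, and discards it upon $\mathit{end}$.

**Proposition 3.4.** Each finite context of CCSP$_{\rm t}^\Diamond$ is monotone for $\le$. If it maps programs over $\Sigma$ to processes over $\Sigma$, it is an effective and compositional operator.

*Proof.* The failure traces of $\Diamond P$ are the traces $u\top$ and $u\,\mathit{end}\,X_1\cdots X_m\top$, where $u$ does not contain $\mathit{end}$, and $u$, respectively $u\,\mathit{end}$, is the sequence of visible actions on a prompt path of $P$. By Observation 2.6, $\Diamond$ is monotone. With Theorem 2.2, so are all recursion-free contexts.

Now let $C$ be any finite context, let $P_i\le Q_i$ for all $i$, and let $\sigma\in FT(C[\vec P])$ be derived along a path of length $m$. As recursion is guarded, $C$ can be unfolded until all recursion constructs lie below more than $m$ nested prefixes. Let $C'$ result from replacing the outermost of these constructs by $\bot$. This does not affect the transitions of states reached within $m$ steps. Hence

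$$\sigma\in FT(C'[\vec P])\subseteq FT(C'[\vec Q])\subseteq FT(C[\vec Q]),$$

by monotonicity of recursion-free contexts and because $\bot$ is least. So $C$ is monotone, and hence compositional. It is effective because the transitions of finite expressions are computable. ∎

## 4 Scripts

Failure trace semantics lets me cut a process into finite pieces, each of which can be recognised by finitely many experiments. The pieces are essentially ready traces [BBK87b].

**Definition 4.1.** An *instruction* is a pair $(Z,\alpha)$ with $Z\subseteq\Sigma\cup\{\tau\}$ and $\alpha\in\Sigma\cup\{\tau,{\rm t}\}$. A *script* is a finite sequence of instructions. For an instruction $\iota=(Z,\alpha)$, a script $w$ and a set of scripts $W$, let

$$\iota\triangleright E:=\sum_{\beta\in Z}\beta.\bot+\alpha.E,\qquad[\![\varepsilon]\!]:=\bot,\qquad[\![\iota w]\!]:=\iota\triangleright[\![w]\!],\qquad[\![W]\!]:=\tau.\bot+\sum_{w\in W}\tau.[\![w]\!].$$

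Note that $FT([\![W]\!])=\{\top\}\cup\bigcup_{w\in W}FT([\![w]\!])$, and that $[\![W]\!]$ is a program if $W$ is finite. For $P$ over $\Sigma$ let

$$V(P):=\{w\mid[\![w]\!]\le P\}.$$

**Lemma 4.2.** $P\equiv[\![V(P)]\!]$ for each process $P$ over $\Sigma$.

*Proof.* Clearly $[\![V(P)]\!]\le P$. Let $\sigma\in FT(P)$ be derived along $P=P_0\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_m}P_m$. Let $Z_i$ be the set of labels in $\Sigma\cup\{\tau\}$ enabled in $P_i$, and put

$$w:=(Z_0,\alpha_1)\cdots(Z_{m-1},\alpha_m)(Z_m,{\rm t}).$$

For $i\le m$, the state of $[\![w]\!]$ after $i$ instructions enables exactly the labels $Z_i$, apart from $\rm t$. So the derivation of $\sigma$ carries over to $[\![w]\!]$.

Conversely, a derivation for $[\![w]\!]$ follows these states and possibly then enters $\bot$, where only $\top$ is derivable. It cannot enter $\bot$ by the final time-out, since the premises of Rules 5 and 6 differ from $\top$. If it enters $\bot$ by some $\beta\in Z_i$, then $P_i$ has a $\beta$-transition too. So the derivation carries over to $P$, and $w\in V(P)$. ∎

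**Lemma 4.3.** From a script $w$ one can compute a finite set $B(w)\subseteq FT_\Sigma([\![w]\!])$ such that, for all $P$ over $\Sigma$,

$$w\in V(P)\iff B(w)\subseteq FT(P).$$

*Proof.* Let $B(w)$ consist of the traces in $FT_\Sigma([\![w]\!])$ with at most $3|w|$ symbols before $\top$. Suppose $B(w)\subseteq FT(P)$. I show by induction on length that each $\sigma\in FT_\Sigma([\![w]\!])$ lies in $FT(P)$.

Let $\sigma\notin B(w)$. Its derivation visits at most $|w|$ states other than $\bot$, and leaving a state contributes at most one symbol. So in some state $s$, Rule 4 is applied three times in succession. Thus $\sigma=\sigma'XYY'\rho$, where $s$ refuses $X$, $Y$ and $Y'$, and $\rho\in FT(s)$.

Replace the applications for $Y$ and $Y'$ by one for $Y\cup Y'$. The symbols up to and including $X$ are unchanged, so the rest of the derivation stays valid. Hence $\sigma'X(Y\cup Y')\rho$ is a shorter failure trace of $[\![w]\!]$, and by induction it lies in $FT(P)$.

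If $\rho$ starts with an action $a$, then the stable state $s$ enables $a$, so $a\notin Y\cup Y'$. By Lemma 2.3(b) and (c), I may therefore double $Y\cup Y'$ and shrink the two copies to $Y$ and $Y'$. This gives $\sigma\in FT(P)$. ∎

Consequently, an enumeration of $FT_\Sigma(P)$ yields an enumeration of $V(P)$.

## 5 A universal context

The context built here runs tests on fresh copies of its arguments and, if all succeed, performs a script. Both activities are driven by *commands*. These are distinct actions outside $\Sigma$:

- $\iota^{\rm tst}$ and $\iota^{\rm out}$ for each instruction $\iota$, and
- $\mathit{new}_1,\dots,\mathit{new}_n$, $\mathit{end}$ and $\mathit{stop}$.

Let $\Xi$ be the finite set of commands. Superscripts apply to scripts letter by letter. Define

$$\begin{aligned}
\mathit{Tst}&=\textstyle\sum_\iota\iota^{\rm tst}.(\iota\triangleright\mathit{Tst})+\mathit{end}.0, &\qquad \mathit{Box}(x)&:=\tau_\Sigma(\mathit{Tst}\parallel_\Sigma x),\\
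\mathit{Out}&=\textstyle\sum_\iota\iota^{\rm out}.(\iota\triangleright\mathit{Out})+\mathit{stop}.\bot, &\qquad \mathit{Pool}&=\textstyle\sum_{i=1}^n\mathit{new}_i.(\mathit{Box}(x_i)\parallel_\emptyset\mathit{Pool}).
\end{aligned}$$

### Testing a failure trace

Translate $\rho\in(\Sigma\cup\mathcal P(\Sigma))^*\top$ into a script $T(\rho)$ by dropping $\top$ and replacing

- each set $X$ by $(X,{\rm t})$,
- each action $a$ that directly follows a set $X\ni a$ by $(X,a)$, and
- each other action $a$ by $(\{\tau\},a)$.

A *run* of $\mathit{Box}(P)$ on a script $v$ is a prompt path that has visible actions $v^{\rm tst}\,\mathit{end}$ and stops with the transition $\mathit{end}$.

**Lemma 5.1.** Let $P$ be over $\Sigma$. Then $\mathit{Box}(P)$ has a run on $T(\rho)$ iff $\rho\in FT(P)$. If $\rho$ has the form $\sigma X\top$, each such run ends in a stable state.

*Proof.* A state of the box consists of a state of the tester and a state $Q$ of the argument. A run never takes the tester to $\bot$, since no command could follow.

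While the tester awaits a command or executes $(\{\tau\},a)$, no time-out is prompt. While it executes $(X,{\rm t})$, or $(X,a)$ with $a\in X$, a time-out of either component is prompt exactly when $Q$ refuses $X$.

Write $P\Rightarrow_XQ$ if a path of $\tau$- and $\rm t$-transitions leads from $P$ to $Q$, with each time-out leaving a state that refuses $X$. I use induction on $\rho$, for all $P$ at once. The case $\rho=\top$ is trivial.

- Let $\rho=a\rho'$. By induction, a run exists iff $P$ can do some $\tau$-steps and then $a$, reaching a $P'$ with $\rho'\in FT(P')$. By Rules 2 and 3 this says $\rho\in FT(P)$.
- Let $\rho=X\rho'$, where $\rho'$ does not start with an action in $X$. A run exists iff $P\Rightarrow_XQ$ for some $Q$ that refuses $X$ and has $\rho'\in FT(Q)$. Rule 6 does not apply, and by Rules 3–5 this says $\rho\in FT(P)$.
- Let $\rho=Xa\rho'$ with $a\in X$. A run exists iff $P\Rightarrow_XQ_1\Rightarrow_XQ_2\xrightarrow{a}P'$, where $Q_1$ refuses $X$ and $\rho'\in FT(P')$. The path from $Q_1$ to $Q_2$ must start with a time-out. So the condition says that $P\Rightarrow_XQ_2\xrightarrow{a}P'$ by a path with at least one time-out, and $\rho'\in FT(P')$. Derivations of $\rho\in FT(P)$ have exactly this shape. They use Rules 3 and 5, then Rule 6 at the last time-out, then Rules 3 and 2. Rule 4 cannot introduce $X$ here, because $a\in X$.

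If the last instruction is $(X,{\rm t})$, the argument is stable when it finishes. After $\mathit{end}$ the tester blocks all of $\Sigma$, so the box is stable. ∎

### Jobs

**Definition 5.2.** A *job* $J$ consists of a list of *tests* $(i_1,\rho_1),\dots,(i_k,\rho_k)$ and a script $w$. Here $k\ge0$, $1\le i_j\le n$ and $\rho_j\in(\Sigma\cup\mathcal P(\Sigma))^*\top$. Its *word* is

$$u_J:=\mathit{new}_{i_1}\,T(\rho_1)^{\rm tst}\,\mathit{end}\;\cdots\;\mathit{new}_{i_k}\,T(\rho_k)^{\rm tst}\,\mathit{end}\;\;w^{\rm out}\,\mathit{stop}.$$

The processes $\vec P$ *pass* $J$ if $\rho_j\in FT(P_{i_j})$ for all $j$. The job is *patient* if each $\rho_j$ has the form $\sigma X\top$ and $w$ starts with $(\emptyset,{\rm t})$. For a set $L$ of jobs let

$$G_L:=\tau.\bot+\sum_{J\in L}\tau.u_J.0,\qquad U_L:=\tau_\Xi\big(G_L\parallel_\Xi(\mathit{Pool}\parallel_\emptyset\mathit{Out})\big).$$

Let $U_L^\Diamond$ be the same context with $\Diamond\mathit{Box}(x_i)$ in place of $\mathit{Box}(x_i)$.

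**Proposition 5.3.** Let $\vec P$ be processes over $\Sigma$, and let $W$ be the set of scripts of those jobs in $L$ that $\vec P$ pass.
- (a) $U_L^\Diamond[\vec P]\equiv[\![W]\!]$.
- (b) If all jobs in $L$ are patient and $W\ne\emptyset$, then $U_L[\vec P]\equiv[\![W]\!]$.

*Proof.* The only initial transitions are the $\tau$-transitions of $G_L$. The one to $\bot$ contributes just $\top$. Each other one leads to a state $S_J$, in which $G_L$ has been replaced by $u_J.0$. Fix a job $J$ with script $w$.

Call the states before the last $\mathit{end}$ the *testing phase*, and the remaining ones the *output phase*. For $k=0$ the testing phase is empty. It has no visible transitions, and at most one box in it is unfinished at any time. In case (a) all its states are unstable, since either some $\mathit{new}_i$ is enabled or a dry run is in progress.

*Claim 1: if $\vec P$ do not pass $J$, then $S_J$ contributes nothing beyond $FT([\![W]\!])$.*

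Suppose a derivation follows a path that completes the testing phase. Project it on the $j$-th box, up to that box's $\mathit{end}$. The projection is prompt. In case (a) this is enforced by $\Diamond$. In case (b), a $\tau$-transition of the box makes the whole system unstable. So does a visible transition of the box, for then its tester accepts the next command. By Lemma 5.1, $\vec P$ pass $J$.

So for a job that is not passed, all derivations stay in the testing phase. In case (a) they yield only $\top$. In case (b) they yield only traces without actions. Those belong to $FT([\![w']\!])$ for any $w'\in W$, as $[\![w']\!]$ refuses $A$.

*Claim 2: $S_J\le[\![w]\!]$.*

Apply Lemma 2.4. Relate each state of the testing phase to $[\![w]\!]$. Relate a state of the output phase, with remaining word $v^{\rm out}\mathit{stop}$, to

- $[\![v]\!]$ if $\mathit{Out}$ awaits a command, and
- $[\![\iota v]\!]$ if it is in the state $\iota\triangleright\mathit{Out}$.

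Once $\mathit{Out}$ has become $\bot$, relate the state to $\bot$.

The transitions of $\iota\triangleright\mathit{Out}$ are matched one for one. All others are labelled $\tau$ or $\rm t$ and leave the related process unchanged. This gives (i).

For (ii), a stable state of the output phase has $\mathit{Out}$ in a state $\iota\triangleright\mathit{Out}$, and refuses the same sets as $[\![\iota v]\!]$. Stable states of the testing phase occur only in case (b), where $[\![w]\!]$ refuses $A$.

*Claim 3: if $\vec P$ pass $J$, then $[\![w]\!]\le S_J$.*

Execute the runs given by Lemma 5.1 one after another, leaving finished boxes alone. Finished boxes are stable: in case (a) they are $0$, and in case (b) this follows from Lemma 5.1. This leads from $S_J$ to a state $s$ at the start of the output phase.

From $s$ the system mimics $[\![w]\!]$, with an extra $\tau$-step before each instruction. So $[\![w]\!]\le s$.

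In case (a) the path to $s$ consists of $\tau$-steps, and Rule 3 proves the claim. In case (b) it consists of $\tau$-steps and of time-outs from states that refuse $A$. Every failure trace of $[\![w]\!]$ other than $\top$ then starts with a refusal set, so Rules 3 and 5 prove the claim.

The three claims together yield (a) and (b). ∎

Only $G_L$ depends on $L$, and only $G_L$ may be infinite. The appendix proves the following by simulating a counter machine.

**Lemma 5.4.** From an algorithm enumerating $L$ one can compute a program $G\equiv G_L$ without time-outs, all of whose visible actions are commands.

By Theorem 2.2, replacing $G_L$ by $G$ does not change the failure traces of $U_L[\vec P]$ or $U_L^\Diamond[\vec P]$. So for recursively enumerable $L$ both contexts can be taken finite.

## 6 Effective compositional operators are continuous

The case $n=0$ gives an absolute expressiveness theorem, in the spirit of [BBK87a].

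**Theorem 6.1.** From an algorithm enumerating a set $W$ of scripts one can compute a CCSP$_{\rm t}$ program over $\Sigma$ equivalent to $[\![W]\!]$. Hence a process $P$ over $\Sigma$ is equivalent to a program iff $FT_\Sigma(P)$ is recursively enumerable.

*Proof.* Take $n=0$, and let $L$ consist of the jobs without tests whose script is in $W$. Then $\mathit{Pool}=0$, so $\Diamond$ does not occur in $U_L^\Diamond$. Apply Proposition 5.3(a) and Lemma 5.4. For the second statement take $W=V(P)$ and use Lemmas 4.2 and 4.3. The failure traces of a program are enumerable because its transitions are computable. ∎

**Definition 6.2.** An operator $f$ is *continuous* if, for all $\vec P$,

$$FT(f(\vec P))=\bigcup\big\{FT\big(f([\![W_1]\!],\dots,[\![W_n]\!])\big)\;\big|\;W_i\subseteq V(P_i)\text{ finite}\big\}.$$

**Theorem 6.3.** Each effective and compositional operator is continuous.

*Proof.* Fix $\vec P$. The sets $V_i:=V(P_i)$ are recursively enumerable. Let $V_i^m$ be the finite part enumerated within $m$ steps.

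Suppose the equation fails at a trace $\sigma$, which can be taken over $\Sigma$. For each Turing machine $e$ define sets $W_i^e$ as follows.

- If $\sigma$ is in the right-hand side only, say through finite sets $W_i\subseteq V_i$, let $W_i^e:=V_i$ if $e$ halts, and $W_i^e:=W_i$ otherwise.
- If $\sigma$ is in the left-hand side only, let $W_i^e:=\bigcup\{V_i^m\mid e\text{ does not halt within }m\text{ steps}\}$. This is a finite subset of $V_i$ if $e$ halts, and $V_i$ otherwise.

In either case $W_i^e$ is enumerable uniformly in $e$. By Theorem 6.1 one can compute programs $Q_i^e\equiv[\![W_i^e]\!]$ from $e$. By Lemma 4.2 and compositionality,

$$\sigma\in FT(f(Q_1^e,\dots,Q_n^e))\iff e\text{ does not halt.}$$

As $f$ is effective, the non-halting machines would be recursively enumerable, which is false. ∎

## 7 Universal expressiveness

**Theorem 7.1.** Let $f$ be an operator over a finite alphabet $\Sigma$.

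1. $f$ is expressed by a finite context of CCSP$_{\rm t}^\Diamond$ iff it is effective and compositional.
2. If $f$ is effective and compositional, there is a finite context $C$ of CCSP$_{\rm t}$ such that $C[\vec P]\equiv{\rm t}.f(\vec P)$ for all timelock-free programs $\vec P$ over $\Sigma$.

Both contexts can be computed from an algorithm that witnesses the effectiveness of $f$.

*Proof.* "Only if" in Part 1 is Proposition 3.4. So let $f$ be effective and compositional. Let $L$ be the set of jobs, with script $w$ say, for which there are finite sets of scripts $W_1,\dots,W_n$ such that

- (i) for each $i$, each $v\in W_i$ and each $\rho\in B(v)$, the job has a test $(i,\rho')$ with $\rho$ a prefix of $\rho'$; and
- (ii) $w\in V\big(f([\![W_1]\!],\dots,[\![W_n]\!])\big)$.

By Lemma 4.3 and effectiveness, $L$ is recursively enumerable.

Fix $\vec P$, and let $W$ be the set of scripts $w$ that satisfy (ii) for some finite sets $W_i\subseteq V(P_i)$. It contains $\varepsilon$. By Lemma 4.2 and Theorem 6.3,

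$$[\![W]\!]\equiv f(\vec P).$$

I claim that $W$ is the set of scripts of the jobs in $L$ that $\vec P$ pass. If $\vec P$ pass a job in $L$, then (i) and Lemmas 2.3(a) and 4.3 give $W_i\subseteq V(P_i)$, so its script is in $W$. Conversely, let $w\in W$ through sets $W_i$. The job with script $w$ and all tests $(i,\rho)$, for $\rho\in B(v)$ and $v\in W_i$, lies in $L$ and is passed.

Proposition 5.3(a) now gives $U_L^\Diamond[\vec P]\equiv f(\vec P)$, and Lemma 5.4 makes the context finite. This proves Part 1.

For Part 2, keep only those jobs of $L$ in which all tested traces have the form $\sigma X\top$, and put $(\emptyset,{\rm t})$ in front of their scripts. The resulting set $L'$ is recursively enumerable, and its jobs are patient.

Let $\vec P$ be timelock-free. Each test $(i,\rho)$ used in the claim can then be extended to a test of the required form that still succeeds. So the scripts of the passed jobs of $L'$ are exactly the scripts $(\emptyset,{\rm t})w$ with $w\in W$. Proposition 5.3(b) gives

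$$FT(U_{L'}[\vec P])=\bigcup_{w\in W}FT({\rm t}.[\![w]\!]).$$

A derivation for a process ${\rm t}.Q$ uses at most one failure trace of $Q$. Hence this union equals $FT({\rm t}.f(\vec P))$. Lemma 5.4 again makes the context finite. ∎

If infinite sums are allowed, $L$ need not be enumerable, and the same proof covers every continuous operator.

**Corollary 7.2.** An operator over $\Sigma$ defined by finitely many GSOS rules either fails to preserve failure trace equivalence, or is expressible in both senses of Theorem 7.1.

**Corollary 7.3.** Let $\mathcal L$ be a language of terms built from operator symbols, containing the programs over $\Sigma$ as constants. Suppose that

- its closed terms denote processes over $\Sigma$,
- their failure traces are uniformly enumerable, and
- $\equiv$ is a congruence for its operators.

Then there are finite CCSP$_{\rm t}^\Diamond$ contexts $C_f$ such that the compositional translation $\mathcal T(f(E_1,\dots,E_n)):=C_f[\mathcal T(E_1),\dots,\mathcal T(E_n)]$ satisfies $\mathcal T(E)\equiv E$ for all closed $E$. Moreover, Part 2 of Theorem 7.1 applies to each open term of $\mathcal L$ as a whole.

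*Proof.* Each operator and each open term of $\mathcal L$ is effective and compositional on programs. Take $C_f$ from Theorem 7.1. By Theorem 6.1 each closed term $E_i$ is equivalent to a program $P_i$. By induction, Proposition 3.4 and the congruence property,

$$C_f[\mathcal T(E_1),\dots,\mathcal T(E_n)]\equiv C_f[\vec P]\equiv f(\vec P)\equiv f(E_1,\dots,E_n).\qquad∎$$

**Example 7.4.** Let $P\wedge Q:=[\![V(P)\cap V(Q)]\!]$. By Lemma 4.2 this is the greatest lower bound of $P$ and $Q$ for $\le$, that is, the conjunction of two specifications. It is compositional, and effective by Lemma 4.3. So Theorem 7.1 applies to it, although it was defined without any operational rules.

## 8 The provisos cannot be dropped

A state reachable from $C[P]$ consists of operators applied to *copies* of $P$, each in some state reachable from $P$. A transition moves finitely many copies. The labels enabled in the whole depend only on the context and on the labels enabled in the copies.

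In CCSP$_{\rm t}$, moreover, all rules have positive premises, a time-out of a copy is a time-out of the whole, and a copy that has moved is never discarded. The two examples below use the operator $h$ of Example 3.2, for which $h(0)=\bot$.

**Example 8.1** (the delay is necessary)**.** Suppose a CCSP$_{\rm t}$ context $C$ expresses $h$ on timelock-free arguments. Then $a\top\in FT(C[{\rm t}.a.0])$. This is derived along a path without time-outs, on which no copy of the argument moves. So $a\top\in FT(C[0])$, contradicting $h(0)=\bot$.

**Example 8.2** (timelock-freedom is necessary)**.** Suppose a CCSP$_{\rm t}$ context $C$ satisfies $C[P]\equiv{\rm t}.h(P)$ for all $P$. Then $A\,a\,\emptyset\,\top\in FT(C[a.\bot])$, by a derivation whose path ends in a stable state. No copy of $a.\bot$ moves on this path, for it would make all later states unstable. Replacing the copies by $0$ only removes transitions, so the same derivation works for $C[0]$. But ${\rm t}.h(0)$ never performs $a$.

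### Universality fails for liveness

Assume progress and an environment that allows all actions. A path is then *complete* if it is prompt, and either is infinite or ends in a state without transitions. Write $P\models\varphi$ if on each complete path of $P$ every $a$ is followed by a $b$. Call a process *classical* if it can reach neither a time-out nor an infinite $\tau$-path.

**Theorem 8.3.** There is an effective and compositional operator $g$ with the following properties.

- (a) It is monotone, maps classical programs to classical processes, and maps equivalent arguments to strongly bisimilar results.
- (b) No context $C$ of CCSP$_{\rm t}^\Diamond$, finite or not, satisfies both of the following for all classical programs $P$:
  - $C[P]\equiv g(P)$ or $C[P]\equiv{\rm t}.g(P)$;
  - $g(P)\models\varphi$ implies $C[P]\models\varphi$.

By (a), $g$ respects every equivalence between strong bisimilarity and $\equiv$, including those that preserve liveness.

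*Proof.* Let $\Sigma=\{a,b,c,l,r\}$. Put $g(P):=\tau.0+a.H_1$ if $a\top\in FT(P)$, and $g(P):=\tau.0$ otherwise. Here $H_m$ has

- the summand $\tau.c.H_{m+1}$ if $au\top\in FT(P)$ for all $u\in\{l,r\}^m$, and
- the summand $\tau.b.0$ if $au\{l\}\top$ or $au\{r\}\top$ is in $FT(P)$ for some $u\in\{l,r\}^*$ with $|u|<m$.

If neither applies, $H_m:=\bot$.

The conditions are positive and semi-decidable in $FT_\Sigma(P)$, and each $H_m$ is unstable. So $g$ is effective and monotone, and $g(P)$ depends only on $FT(P)$.

Let $P$ be classical and let $H_m$ be reachable. Then $P$ can perform $au$ for all $u\in\{l,r\}^{m-1}$. If the first condition fails, some such $au$ cannot be continued by $l$, or not by $r$. A stable state after $au$ then witnesses the second condition. So $\bot$ is never reached. This proves (a).

For (b), let $D=l.D+r.D$, viewed as the full binary tree. For $v\in\{l,r\}^*$ let $D_v$ be this tree with the subtree at $v$ replaced by $0$. Consider the classical programs

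$$P_\infty:=\tau.0+\tau.a.D\qquad\text{and}\qquad P_v:=\tau.0+\tau.a.D_v.$$

The process $g(P_\infty)$ can perform $a$ but never $b$. The process $g(P_v)$ follows each $a$ by $c^{|v|}b$, so $g(P_v)\models\varphi$.

Suppose $C$ exists. By Observation 2.6, $C[P_\infty]$ has a finite prompt path containing $a$. Extend it to a complete path $\pi$ on which no further copy of $P_\infty$ takes its $\tau$-transition to $a.D$. This is possible because, whenever that transition is available, so is the one to $0$. By Observation 2.6, $\pi$ contains no $b$.

Only finitely many copies enter $D$ on $\pi$, and each follows a single branch. Choose a node $v$ on none of these branches, and replace $P_\infty$ by $P_v$. Each copy now passes through states that enable the same labels as before. Hence $C[P_v]$ has a complete path with the same labels as $\pi$. It contains $a$ and no $b$, so $C[P_v]\not\models\varphi$, a contradiction. ∎

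## 9 Conclusion

This paper determined the relative expressiveness of time-outs for partial failure trace semantics over finite alphabets. On timelock-free arguments and up to one initial delay, the finite contexts of CCSP$_{\rm t}$ are the computable operators that respect failure trace equivalence. With the dry run the correspondence is exact. So an effective extension of CCSP$_{\rm t}^\Diamond$ either destroys the congruence property or adds no expressiveness.

These results and those of [dS85, vG94, Ros10, Ros15] do not subsume each other. The latter preserve finer equivalences and need no delay, but cover only operators given by rules of a prescribed shape.

Theorem 8.3 shows that computability and compositionality no longer suffice once liveness must be preserved. The obstacle is that a context cannot make a nondeterministic argument repeat a choice.

Two questions remain. One is to characterise the operators that CCSP$_{\rm t}$ itself expresses without any delay. The other is absolute expressiveness under justness, raised in [vG21, Section 1.4] and treated for mutual exclusion in [vG23]; it is not settled here.

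## Appendix A. Proofs of auxiliary lemmas

*Proof of Lemma 2.3.* Each part is by induction on the derivation.

(a) The prefix $\top$ follows from Rule 1. If the last rule is Rule 6 and the prefix is $X\top$, use Rules 1 and 4. In all other cases apply the induction hypothesis to the premise, and then the same rule.

(b) and (c). If $\sigma$ is nonempty, or the last rule is Rule 3, apply the induction hypothesis to the premise, and then the same rule. Otherwise the last rule is Rule 4, 5 or 6, and $P$ refuses $X$. Then (b) follows by Rule 4. For (c), $P$ refuses $Y$ too, so the same rule applies with $Y$ in place of $X$. For Rule 5 this uses the induction hypothesis. For Rule 6 it uses that the first action of $\rho$ is in $Y$. ∎

*Proof of Lemma 2.4.* I show by induction on its derivation that each failure trace of $P$ is one of $Q$, for all $P\mathrel RQ$ at once.

Rule 1 is trivial, and Rule 4 follows from (ii). If the transition used in Rule 2, 3, 5 or 6 is matched by $Q$, the same rule applies to $Q$, using (ii) for the last two.

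Otherwise $P'\mathrel RQ$. For Rules 3 and 5 the induction hypothesis then gives the conclusion directly. For Rule 6 it gives $a\rho\in FT(Q)$ with $a\in X$. By (ii), $Q$ refuses $X$, so this case cannot occur. ∎

*Proof of Lemma 5.4.* I first define a counter. The construction is a standard one, with sequencing encoded by parallel composition as in [Mi89]. Take fresh actions $\mathit{inc}$, $\mathit{dec}$, $\mathit{zero}$, $\mathit{last}$ and $\mathit{link}$, and let

$$E\,;F:=\mathcal R_2\big(\mathcal R_1(E)\parallel_{\{\mathit{link}\}}\mathit{link}.F\big).$$

Here $\mathcal R_1$ fixes $\mathit{inc}$ and $\mathit{dec}$ and renames $\mathit{last}$ into $\mathit{link}$. The relation $\mathcal R_2$ fixes $\mathit{inc}$, $\mathit{dec}$, $\mathit{zero}$ and $\mathit{last}$ and renames $\mathit{link}$ into $\mathit{dec}$. Consider the guarded specification

$$N=\mathit{inc}.(N\,;N)+\mathit{last}.0,\qquad K=\mathit{inc}.(N\,;K)+\mathit{zero}.K.$$

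Let $K_m$, for $m\ge0$, be the states of an ideal counter: $K_m\xrightarrow{\mathit{inc}}K_{m+1}\xrightarrow{\mathit{dec}}K_m$ and $K_0\xrightarrow{\mathit{zero}}K_0$. Let $N_m$, for $m\ge1$, be given by $N_m\xrightarrow{\mathit{inc}}N_{m+1}\xrightarrow{\mathit{dec}}N_m$ and $N_1\xrightarrow{\mathit{last}}0$.

By the operational rules, $N_m\,;N_k$ is strongly bisimilar to $N_{m+k}$, and $N_m\,;K_k$ to $K_{m+k}$. So $(N_1,K_0)$ solves the specification. Guarded specifications have unique solutions up to strong bisimilarity [vG21, Section 2]. Hence the program $K$ is strongly bisimilar to $K_0$.

The control of a counter machine is a finite guarded specification. Run it in parallel with renamed copies of $K$, synchronise on the counter actions, and hide these. The resulting program is strongly bisimilar to the configuration graph of the machine, with internal steps labelled $\tau$.

By the universality of counter machines [Min67], one can compute a machine that acts as follows.

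1. It guesses a number $m$ by nondeterministic increments.
2. It runs the enumeration of $L$ deterministically until an $m$-th job $J$ appears, running forever if none does.
3. It outputs $u_J$ letter by letter, with finitely many deterministic internal steps in between, and halts.

In the first two stages every state has only $\tau$-transitions, and at least one. The third stage is equivalent to $u_J.0$. So the failure traces of the program are $\{\top\}\cup\bigcup_{J\in L}FT(u_J.0)=FT(G_L)$. ∎
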